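\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Gini}{\mathcal D}
\newcommand{\En}{\mathcal I}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Sharp Diameter Inequality for Mean Distances in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact planar set $X$, let $M(X)$ be the largest possible mean
distance between two independent, identically distributed points of $X$.
We show that
\[
    M(X)\le M(R)\diam X,
\]
where $R$ is the Reuleaux triangle of width $1$. This confirms the
conjecture that the Reuleaux triangle maximizes $M$ among planar sets of
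given diameter.
\end{abstract}

\section{Introduction}

Let $X\subset\R^2$ be compact. For a finite signed measure $\mu$ on $X$, put
\[
    \En(\mu)=\iint|x-y|\,d\mu(x)\,d\mu(y),
\]
and let $M(X)$ be the maximum of $\En$ over probability measures on $X$.

Finding the largest value of $M(X)$ for $\diam X=1$ is the continuous form
of a question of Fejes T\'oth~\cite{FejesToth} on sums of distances; see
also Alexander and Stolarsky~\cite{AS}. The vertices of an equilateral
triangle give $2/3$. One does slightly better by moving some mass to the
arcs of the Reuleaux triangle $R$ of width $1$, for which
$M(R)\approx0.6675$. The best upper bound known to us, about $0.6835$, is
due to Pillichshammer~\cite{Pill}. The conjecture that $R$ is extremal is
stated as open in the recent paper of Finch~\cite{Finch}, where the
analogous problem for signed measures is solved by the disk. We prove this
conjecture.

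\begin{thm}\label{thm:main}
For every compact set $X\subset\R^2$,
\[
    M(X)\le M(R)\diam X.
\]
Equality holds for the Reuleaux triangle.
\end{thm}

In particular, $n$ points in the plane with mutual distances at most $1$
satisfy
\[
    \sum_{i<j}|z_i-z_j|\le\frac{M(R)}2\,n^2,
\]
and sampling from an optimal measure on $R$ shows that no smaller constant
works for all $n$. The average distance constant of a compact connected
set, surveyed by Cleary, Morris and Yost~\cite{CMY}, is at most $M(X)$, so
it obeys the same bound. We do not discuss sharpness of that last bound, or
uniqueness of the extremal set.

Our argument shares an ingredient with Shen's proof~\cite{Shen} that the mean distance on a
convex curve exceeds one sixth of its length. There the distance is
averaged over projections, the concavity of the Gini mean difference under
mixtures is applied in each direction, and the curve is divided into
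half-boundaries. We use the same concavity to obtain an upper bound, by
comparing an extremal Reuleaux polygon with a weighted circle. The
comparison forces the polygon to have large angles, and it improves when a
large angle is adjacent to a small one. The lengths of the half-boundaries
then exclude every polygon with five or more vertices. The conditions on an
optimal measure go back to Bj\"orck~\cite{Bjorck}, and deforming Reuleaux
polygons is an idea of Blaschke; see~\cite{MMO}.

We begin with the one-dimensional functional and the two facts about it
that we need.

\begin{defi}
The \textit{Gini mean difference} of a probability measure $\rho$ on $\R$
is $\Gini(\rho)=\iint|x-y|\,d\rho(x)\,d\rho(y)$.
\end{defi}

\begin{lem}\label{lem:gini}
If $\rho$ is supported on an interval of length $\ell$, then
$\Gini(\rho)\le\ell/2$. Moreover, let $\nu$ be a finite positive measure on
the circle of radius $1/2$, parametrized by the polar angle, and let $w>0$
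be a continuous, piecewise smooth function of the angle such that
\[
    E(w):=\int_0^{2\pi}\bigl(w^2-4w'^2\bigr)\,d\alpha>0.
\]
Then
\begin{equation}\label{eq:circle}
    \En(\nu)\le\frac4{E(w)}\Bigl(\int w\,d\nu\Bigr)^2.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\Gini(\rho)=2\int F(1-F)$, where $F$ is the
distribution function of $\rho$; see \cite[Lemma~1.3]{Shen}.

Let $\psi$ be a compactly supported signed measure of total mass zero in
the plane, and let $\Psi_t$ be the distribution function of its projection
onto $u_t=(\cos t,\sin t)$. Since
$|z|=\frac12\int_0^\pi|z\cdot u_t|\,dt$,
\begin{equation}\label{eq:concave}
    \En(\psi)=-\int_0^\pi\int_\R\Psi_t(s)^2\,ds\,dt\le0.
\end{equation}
This is the concavity of $\Gini$ under mixtures, averaged over directions.

The distance on our circle is $k(\alpha-\alpha')$, where
$k(\alpha)=|\sin(\alpha/2)|$ and $k''+k/4=\delta_0$. Hence the signed
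measure $\sigma=w''+w/4$ satisfies $k*\sigma=w$ and $\En(\sigma)=E(w)/4$.
Its total mass $m'=\frac14\int w$ is positive. If $\nu$ has mass $m>0$,
then \eqref{eq:concave} for $\psi=\nu/m-\sigma/m'$ gives
\[
    \frac2{mm'}\int w\,d\nu
    \ge\frac{\En(\nu)}{m^2}+\frac{E(w)}{4m'^2}
    \ge\frac{\sqrt{\En(\nu)E(w)}}{mm'},
\]
which is \eqref{eq:circle}.
\end{proof}

\section{The upper bound}

We use the following standard facts; see~\cite{MMO}. Every planar set of
diameter $1$ lies in a body of constant width $1$, and every such body is a
Hausdorff limit of Reuleaux polygons of width $1$. Those with at most $n$
vertices form a compact family, up to translation. The functional $M$ is
monotone under inclusion and $2$-Lipschitz in the Hausdorff metric. We may
therefore fix $n\ge3$ and choose a Reuleaux polygon $K$ of width $1$ that
maximizes $M$ among those with at most $n$ vertices. It suffices to prove
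that $K$ has three vertices.

The number $m$ of vertices of $K$ is odd. Index them cyclically so that
$|v_j-v_{j+1}|=1$. We call $v_{j\pm1}$ the \textit{neighbours} of $v_j$,
and $[v_j,v_{j+1}]$ a \textit{diagonal}. The boundary consists of unit
circular arcs $\Gamma_j$, centred at $v_j$ and joining $v_{j-1}$ to
$v_{j+1}$. Let $\theta_j\le\pi/3$ be the length of $\Gamma_j$. The outer
unit normals at $v_j$ form the arc $C_j=v_j-\Gamma_j$, and the outer
normals along $\Gamma_j$ form $-C_j$. The arcs $\pm C_j$ tile the unit
circle. Thus the \textit{sizes} $x_j=3\theta_j/\pi$ satisfy
\[
    0<x_j\le1,\qquad \sum_jx_j=3.
\]

Deleting one diagonal turns the cycle of vertices into a path. The
endpoints of this diagonal divide $\partial K$ into two half-boundaries.
One consists of the arcs whose centres have odd positions in the path, and
the other of those with even positions. Being an intersection of unit
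disks, $K$ contains the lens bounded by the two unit arcs of length $\pi/3$
through these endpoints. So each half-boundary has length at least $\pi/3$,
and
\begin{equation}\label{eq:half}
    \sum_{\text{odd positions}}x_j\le2.
\end{equation}

Let $\mu$ be a probability measure on $K$ with $\En(\mu)=M(K)=:I$. Put
$p_j=\mu(\{v_j\})$ and, with $e(x,y)=(x-y)/|x-y|$ and $e(x,x)=0$,
\[
    U(x)=\int|x-y|\,d\mu(y),\qquad G(x)=\int e(x,y)\,d\mu(y).
\]
For every bounded measurable map $Y:K\to\R^2$, antisymmetry of $e$ gives
\begin{equation}\label{eq:test}
    2\int G\cdot Y\,d\mu\le\iint|Y(x)-Y(y)|\,d\mu(x)\,d\mu(y),
\end{equation}
with equality for $Y(x)=x$.

\begin{prop}\label{prop:optimality}
The following statements hold.
\begin{enumerate}
\item[(a)] $U\le I$ on $K$, $U=I$ on $\supp\mu$, and
$\supp\mu\subset\partial K$.
\item[(b)] In the interior of $\Gamma_j$, the measure $\mu$ has a density
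$f$ with respect to arclength, and $\mu$-almost everywhere there
$G(x)=N(x)(x-v_j)$ with $N\ge I/2$. If $I\le0.68$, then $Nf\le0.029$.
\item[(c)] Let $T_j$ be the image of $N\,d\mu$ on the interior of
$\Gamma_j$ under $x\mapsto v_j-x$. There are real numbers $t_j$, one for
each diagonal $[v_j,v_{j+1}]$, such that
\begin{equation}\label{eq:balance}
    p_jG(v_j)=t_{j-1}(v_j-v_{j-1})+t_j(v_j-v_{j+1})
    +\int_{C_j}u\,dT_j(u).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Differentiating $\En((1-s)\mu+s\delta_x)$ at $s=0$ gives $U(x)\le I$. Since
$U$ is continuous and $\int U\,d\mu=I$, equality holds on $\supp\mu$. The
function $U$ is strictly subharmonic, so it has no interior maximum. This
proves (a).

Parametrize the interior of $\Gamma_j$ by arclength as $x(s)$. For
$y\in\partial K$ put
\[
    r=|x(s)-y|,\qquad \rho=|y-v_j|\le1,\qquad z=\frac{1-\rho^2}{r}.
\]
The law of cosines gives $c:=e(x,y)\cdot(x-v_j)=(r+z)/2$. Where $r>0$,
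\[
    r''=\frac{c^2}{r}-c=\frac14\Bigl(\frac{z^2}{r}-r\Bigr).
\]
If $y$ is an interior point of $\Gamma_j$, then $z=0$ and $r'$ has in
addition a jump of $2$ at $y$. Thus, as distributions in $s$,
\begin{equation}\label{eq:ode}
    U''=2\mu+\frac{B-U}4,\qquad B=\int\frac{z^2}{r}\,d\mu(y),
\end{equation}
where $B\ge0$ is continuous.

At a point of $\supp\mu$ the function $U$ is maximal, and $U'$ can only
jump upwards. So this point is not an atom, and $U'=0$ there. Integrating
\eqref{eq:ode} between two such points shows that $\mu$ has a bounded
density $f$. Since $U'$ vanishes on $\supp\mu$, so does $U''$ almost
everywhere. Hence, almost everywhere on $\supp\mu$, the vector $G$ is
normal to the arc and
\[
    f=\frac{I-B}8,\qquad N=\frac12\Bigl(I+\int z\,d\mu\Bigr).
\]
Therefore $N\ge I/2$, and $N\le(I+\sqrt{IB})/2$ by Cauchy--Schwarz.

Now let $I\le0.68$. We have $r\le1$, $(1-\rho^2)^2\ge1-1.089\rho$ and
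$U(v_j)\le I$, so $B\ge1-1.089I\ge0.259$. For $I/9\le B\le I$, the
expression $(I+\sqrt{IB})(I-B)/16$ increases with $I$ and decreases with
$B$. At $I=0.68$, $B=0.259$ it is below $0.029$. This proves (b).

The two diagonals at a vertex are not parallel, so the constraints
$|v_j-v_{j+1}|=1$ have linearly independent gradients. Consequently, any
velocities $\dot v_j$ preserving the constraints to first order are tangent
to a smooth family of Reuleaux polygons $K_s$ with $m$ vertices and
$K_0=K$. Let $Y_s:\partial K\to\partial K_s$ send each arc to the
corresponding arc, affinely in arclength. By \eqref{eq:test} and the
maximality of $K$,
\[
    2\int G\cdot Y_s\,d\mu\le M(K_s)\le I,
\]
with equality at $s=0$. The velocity of a point of $\Gamma_j$ is $\dot v_j$
plus a vector tangent to the arc. Differentiating at $s=0$ and using (b),
we find
\[
    \sum_j\Bigl(p_jG(v_j)-\int u\,dT_j(u)\Bigr)\cdot\dot v_j=0.
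\]
The Lagrange multiplier rule now gives (c).
\end{proof}

The next estimate says that a diagonal joining a large vertex to a small
one has a small multiplier.

\begin{prop}\label{prop:tension}
Let $v_i$ and $v_j$ be neighbours with $\theta_i\le\theta_j/2$, and let $t$
be the multiplier of the diagonal joining them. Then $t\le I^2\theta_i/4$.
\end{prop}

\begin{proof}
Write $\theta=\theta_i$, $p=p_i$ and $u=v_i-v_j$. Let $\tau$ be the unit
tangent of $\Gamma_j$ at its endpoint $v_i$, pointing into the arc. Then
$C_i=\{u\cos\varphi-\tau\sin\varphi:0\le\varphi\le\theta\}$. The unit
vector $z=u\sin\theta+\tau\cos\theta$ has nonnegative scalar product with
$C_i$ and is orthogonal to the other diagonal at $v_i$. So
\eqref{eq:balance} yields
\begin{equation}\label{eq:tz}
    t\sin\theta\le p\,G(v_i)\cdot z.
\end{equation}
If $p=0$ we are done, so assume $p>0$. Then $U(v_i)=I$.

Put $e_y=e(v_i,y)$ for $y\ne v_i$ and $e_{v_i}=z$, and let
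$H=\int e_y\,d\mu=G(v_i)+pz$. For any vector $\xi$, the distance
$|v_i+\xi-y|$ is the length of
\[
    \bigl(|v_i-y|+e_y\cdot\xi,\ \det(e_y,\xi)\bigr).
\]
Integrating in $y$ and using the triangle inequality, we get
\[
    U(v_i+\xi)^2\ge(I+H\cdot\xi)^2+\det(H,\xi)^2
    =I^2+2I\,H\cdot\xi+|H|^2|\xi|^2.
\]
Take $\xi=2\omega\sin\theta$, where $\omega=\tau\cos\theta-u\sin\theta$.
Since $2\theta\le\theta_j$, the point $v_i+\xi$ lies on $\Gamma_j$, and the
left side is at most $I^2$. Hence $H\cdot\omega\le-|H|^2\sin\theta/I$. As
$z=\omega+2u\sin\theta$,
\[
    G(v_i)\cdot z+p=H\cdot z
    \le\Bigl(2|H|-\frac{|H|^2}I\Bigr)\sin\theta\le I\sin\theta.
\]
By \eqref{eq:tz},
$t\sin\theta\le p(I\sin\theta-p)\le\frac14I^2\sin^2\theta$.
\end{proof}

We now compare $K$ with the circle of radius $1/2$. For each $j$ choose
$\lambda_j\in(0,1]$ and a subarc $J_j\subset C_j$ of length
$2a_j=\lambda_j\theta_j$ that shares an endpoint with $C_j$. Let $b_j$ be
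the midpoint of $J_j$, and put
\[
    Y_j=\frac{b_j}{2\cos a_j},\qquad d_j(u)=\frac12-Y_j\cdot u.
\]
The function $d_j$ is negative inside $J_j$, zero at its endpoints, and
positive on $C_j\setminus J_j$. Let $\varepsilon_j\ge0$ be its value at the
other endpoint of $C_j$. Let $t_j^*$ be the positive part of the multiplier
of the diagonal at $v_j$ in that direction. If $\lambda_j=1$, then
$\varepsilon_j=0$.

\begin{prop}\label{prop:comparison}
For every such choice,
\begin{equation}\label{eq:comparison}
    I\le\frac{2/\pi}{1-0.01834\sum_j(\lambda_jx_j)^3}+0.00545+\mathcal R,
\end{equation}
where
\[
    \mathcal R=2\sum_j\Bigl(\varepsilon_jt_j^*
    +\int_{C_j\setminus J_j}d_j\,dT_j\Bigr).
\]
\end{prop}

\begin{proof}
Define $Y(v_j)=Y_j$, and $Y(x)=(x-v_j)/2$ in the interior of $\Gamma_j$.
Proposition~\ref{prop:optimality} gives
\[
\begin{aligned}
    \frac I2=\int G\cdot x\,d\mu&=\sum_jt_j+\sum_jT_j(C_j),\\
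    \int G\cdot Y\,d\mu&=\sum_jt_j\,(Y_j-Y_{j+1})\cdot(v_j-v_{j+1})
       +\sum_j\int(1-d_j)\,dT_j.
\end{aligned}
\]
The coefficient of $t_j$ in the second line is
$1-d_j(v_j-v_{j+1})-d_{j+1}(v_{j+1}-v_j)$. Subtracting and applying
\eqref{eq:test}, we obtain
\begin{equation}\label{eq:reduction}
    I\le\iint|Y(x)-Y(y)|\,d\mu\,d\mu
    +2\sum_j\int_{J_j}d_j\,dT_j+\mathcal R.
\end{equation}

We first replace the double integral by an energy on the circle. Put
$a(v_j)=a_j$, and $a=0$ in the interiors of the arcs, so that
$|Y|=\frac12\sec a$. Take two distinct boundary points with parameters
$a\ge a'$, and let their images have lengths $r,r'$ and make the angle
$\gamma\in[0,\pi]$. Since the arcs $\pm C_j$ do not overlap,
$\gamma\ge a+a'$. The distance between the images is
\[
    \sqrt{4rr'\sin^2\tfrac\gamma2+(r-r')^2}
    \le2\sqrt{rr'}\sin\tfrac\gamma2
      +\frac{(r-r')^2}{4\sqrt{rr'}\sin\frac{a+a'}2},
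\]
where the last term is absent if $a=a'$. Because
$r-r'=\sin\frac{a+a'}2\sin\frac{a-a'}2\sec a\sec a'$, that term equals
\[
    \tfrac14(\sec a-\sec a')\sqrt{\sec a\sec a'}\,\sin\tfrac{a-a'}2
    \le0.0208\,(a-a').
\]
Here we used that $(\sec a-\sec a')\sqrt{\sec a\sec a'}$ is largest at
$a=\pi/6$, $a'=0$, where it is below $0.1664$. By Lemma~\ref{lem:gini}, the
mean of $|a-a'|$ is at most $\pi/12$. Therefore
\begin{equation}\label{eq:polar}
    \iint|Y(x)-Y(y)|\,d\mu\,d\mu\le\En(\nu)+0.00545,
\end{equation}
where $\nu$ is the image of $\sqrt{\sec a}\,d\mu$ under $Y/(2|Y|)$.

Next we choose the function $w$ in \eqref{eq:circle}. Set $w=1$ outside the
arcs $\pm J_j$ and at their endpoints, and $w(b_j)=\sqrt{\cos a_j}$. On
$-J_j$, and on each half of $J_j$, interpolate by a solution of
$w''+w/4=0$. On an interval of length $\ell$ with end values $w_0,w_1$,
such a solution satisfies
\[
    \int(w^2-4w'^2)
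    =\frac{4w_0w_1-2(w_0^2+w_1^2)\cos(\ell/2)}{\sin(\ell/2)}.
\]
Put $q=a_j/2\le\pi/12$ and $k=\tan q$, so that $k^2\le0.072$. The total
length of $\pm J_j$ is $8q$, and it exceeds their contribution to $E(w)$ by
\[
    \psi=8q-4k-\frac8k\Bigl(\sqrt{1-k^2}-\frac1{1+k^2}\Bigr).
\]
In this range
\[
\begin{gathered}
    \sqrt{1-k^2}\ge1-\frac{k^2}2-\frac{k^4}8-\frac{k^6}{15},\qquad
    \frac1{1+k^2}\le1-k^2+k^4-0.932k^6,\\
    k-\frac{k^3}3\le q\le k-\frac{k^3}3+\frac{k^5}5.
\end{gathered}
\]
It follows that
$\psi\le\frac{19}3k^3-5.32k^5\le6.42k^3(1-k^2)\le6.42q^3$. Since
$q=\pi\lambda_jx_j/12$, summation over $j$ gives
\[
    E(w)\ge2\pi\Bigl(1-0.01834\sum_j(\lambda_jx_j)^3\Bigr)>0.
\]
Thus $4/E(w)\le I_1$, where $I_1$ is the first term on the right of
\eqref{eq:comparison}.

The vertex $v_j$ contributes $p_j$ to $\int w\,d\nu$. So, by
Cauchy--Schwarz,
\[
    \Bigl(\int w\,d\nu\Bigr)^2\le1+\beta,\qquad
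    \beta=\sum_j\int_{-J_j}(w^2-1)\,d\nu\ge0.
\]
If $u\in J_j$ makes the angle $\varphi$ with $b_j$, then
$w(-u)=\cos(\varphi/2)/\cos q\ge1$, and
\[
    -d_j(u)=\frac{\cos^2(\varphi/2)-\cos^2q}{\cos2q}\ge w(-u)^2-1.
\]
As $N\ge I/2$, the middle term on the right of \eqref{eq:reduction} is at
most $-I\beta$. Combining \eqref{eq:circle}, \eqref{eq:reduction} and
\eqref{eq:polar}, we arrive at
\[
    (I-I_1)(1+\beta)\le0.00545+\mathcal R.
\]
The right side is positive, so \eqref{eq:comparison} follows.
\end{proof}

It remains to put these estimates in terms of the sizes alone. Write
\[
    \kappa_1(x,x')=x^2(0.272x+2.8x'),\qquad
    \kappa_2(x,x')=x^2(0.464x+1.45x').
\]

\begin{prop}\label{prop:costs}
Assign to each vertex $v_j$ one of the three costs
\[
    x_j^3,\qquad\kappa_1(x_j,x_j'),\qquad\kappa_2(x_j,x_j'),
\]
where $x_j'$ is an upper bound for the size of one of its neighbours. Then
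the total cost is at least $2.085$.
\end{prop}

\begin{proof}
We first bound $I$ on both sides. Taking all $\lambda_j=1$ in
\eqref{eq:comparison} and using $\sum x_j^3\le3$ gives $I\le0.68$.

For a lower bound, spread the mass $0.925$ equally over the vertices of
$R$, and the mass $0.075$ equally over the six points trisecting its arcs.
Let $s_1=2\sin10^\circ$ and $s_2=2\sin20^\circ$. The distances from a
trisection point to the vertices are $1,s_1,s_2$, with mean greater than
$0.677112$. Its distances to the six trisection points are
\[
    0,\quad s_1,\quad2s_1\sin50^\circ,\quad
    \sqrt{s_1^2+s_2^2}\ \text{(twice)},\quad2s_2\sin40^\circ,
\]
with mean greater than $0.548846$. Hence
\begin{equation}\label{eq:lower}
    I\ge M(R)\ge\tfrac23(0.925)^2+0.13875\cdot0.677112
    +0.075^2\cdot0.548846>0.66745.
\end{equation}

We may assume that $x_j'$ is the actual size of the neighbour. If
$x_j'>x_j/2$, then both $\kappa_1$ and $\kappa_2$ exceed $x_j^3$, and we
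lower the cost to $x_j^3$. Now take $\lambda_j=1$, $1/2$ or $3/4$ according
as the cost is $x_j^3$, $\kappa_1$ or $\kappa_2$. In the last two cases,
remove the part of $C_j$ that adjoins the diagonal to the chosen neighbour.
Propositions~\ref{prop:optimality} and~\ref{prop:tension} then show that
$T_j$ has density at most $0.029$ and that $t_j^*\le0.1211x_j'$.

Drop the index $j$. At an angle $\varphi\in[a,\theta-a]$ from $b$,
\[
    d=\frac{\cos a-\cos\varphi}{2\cos a}
    \le\frac{\tan a}a\cdot\frac{\varphi^2-a^2}4,
\]
because $\sin\varphi/\varphi$ decreases. Consequently,
\[
    \varepsilon\le\frac{\tan a}a\cdot\frac{(1-\lambda)\theta^2}4,\qquad
    \int_{C\setminus J}d\,d\varphi
    \le\frac{\tan a}a\cdot\frac{(1-\lambda)^2(2+\lambda)\theta^3}{24}.
\]
For $\lambda=1/2$ these bounds are at most $0.1404x^2$ and $0.0307x^3$. For
$\lambda=3/4$ they are at most $0.0724x^2$ and $0.0087x^3$. In each case,
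$0.01215(\lambda x)^3$ plus the contribution of the vertex to $\mathcal R$
is at most $0.01215$ times its cost.

Suppose that the total cost is below $2.085$. Then
$S=\sum(\lambda_jx_j)^3<2.085$, and in this range
\[
    \frac{2/\pi}{1-0.01834S}\le\frac2\pi+0.01215S.
\]
So \eqref{eq:comparison} gives
\[
    I\le\frac2\pi+0.00545+0.01215\cdot2.085<0.66741,
\]
contrary to \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $m\ge5$. We will assign costs with total less than $2.085$,
contradicting Proposition~\ref{prop:costs}.

Let $b\ge c$ be the two largest sizes, and put $\zeta=2-b-c$. If $c\le0.7$,
then $\sum x_j^3\le b^3+0.49(3-b)\le1.98$. Otherwise we use
\[
    \sum x_j^3\le b^3+2c^3+(3-b-2c)^3,
\]
which holds because the remaining sizes are at most $c$ and sum to
$3-b-c$. The right side is convex on the quadrilateral
$0.7\le c\le b\le1$, $b+c\le1.75$. Its values at the corners $(0.7,0.7)$,
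$(1,0.7)$, $(1,0.75)$ and $(0.875,0.875)$ are at most $2.0625$. We may
therefore assume
\[
    \zeta<\tfrac14.
\]
We will repeatedly use
\begin{equation}\label{eq:elementary}
    (1-h)^3\le1-2.3h,\qquad(1-h)^2\le1-1.75h\qquad(0\le h\le\tfrac14).
\end{equation}

Removing the two largest vertices from the cycle leaves two paths. One has
an odd number of vertices, and the other an even number, possibly zero.
Call the vertices in odd positions of the odd path \textit{main}, and all
other vertices of the two paths \textit{minor}. Let $e$ be the total size
of the minor vertices of the odd path. Let $g$ and $g'$ be the total sizes
in the odd and even positions of the even path.

Apply \eqref{eq:half} to the diagonals at the two ends of the even path. If
that path is empty, use the diagonal joining the two largest vertices. This
gives $b+c+e+g\le2$ and $b+c+e+g'\le2$, that is,
\[
    e+g\le\zeta,\qquad e+g'\le\zeta.
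\]
We give each minor vertex the cube of its size as its cost. These costs
total at most $2\zeta^3\le\zeta/8$. The main vertices have total size at
most $1+d$, where $d=\zeta-e\ge0$. Note that $ed\le\zeta^2/4\le\zeta/16$.
Let $y$ be the largest size of a main vertex.

Suppose first that the odd path is a single vertex. Then the even path is
nonempty, so each of the two largest vertices has a neighbour of size at
most $\zeta$. Since $y\le1-\zeta/2$, it follows from \eqref{eq:elementary}
that the total cost can be made at most
\[
    y^3+\kappa_2(b,\zeta)+\kappa_2(c,\zeta)+\frac\zeta8
    \le1.928+0.81\zeta-2.5\zeta^2<2.
\]

From now on the odd path has at least three vertices. Every main vertex
then has a neighbour of size at most $e$, and we give it the cost
$\kappa_1(\cdot,e)$.

Let $y\le0.63$. Numbers in $[0,0.63]$ with sum at most $1$ have sum of
cubes at most $0.63^3+0.37^3=0.3007$, and sum of squares at most $0.5338$.
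Raising the sum by $d$ adds at most $1.2d$ and $1.26d$, respectively. With
the costs $b^3$ and $c^3$ for the two largest vertices, the total is at
most
\[
    2-2.3\zeta+0.272(0.3007+1.2d)+2.8e(0.5338+1.26d)+\frac\zeta8
    \le2.082.
\]

Finally, let $y=1-s$ with $s<0.37$, and fix a main vertex of size $y$. The
other main vertices have total size at most $r=s+d$, and one of them is an
end of the odd path. Thus one of the two largest vertices has a neighbour
of size at most $r$. Write its size as $1-h$, so that
$h\le\min\{s,\zeta\}$, and give it the cost $\kappa_2(1-h,r)$. Give the
other one the cube of its size. By \eqref{eq:elementary}, these two costs
total at most
\[
    1.464+1.45r-2.3\zeta+h(1.233-2.53s).
\]
The main vertices cost at most $0.272(y^3+r^3)+2.8e(y^2+r^2)$, where
\[
    y^3+r^3\le1-3s+3s^2+0.751d,\qquad y^2+r^2\le1-2s+2s^2+0.99d.
\]
Put
\[
    P(s)=1.736+0.634s+0.816s^2,\qquad
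    Q(s)=\max\{1.66,\ 2.8(1-2s+2s^2)\}.
\]
Adding all costs, and using $d+e=\zeta$ and $ed\le\zeta/16$, we bound the
total by
\begin{equation}\label{eq:final}
    P(s)+\zeta\bigl(Q(s)-2\bigr)+h(1.233-2.53s).
\end{equation}
For $s\le0.2$ we use $h\le s$, and \eqref{eq:final} is at most
\[
    1.736+1.867s-1.714s^2+(0.2-1.4s+1.4s^2)_+<2.05.
\]
For $0.2\le s\le0.37$ we use $h\le\zeta$, and \eqref{eq:final} is at most
\[
    P(s)+\tfrac14\bigl(Q(s)-0.767-2.53s\bigr)_+.
\]
This function is convex. It is below $2.06$ at $s=0.2$, and below $2.083$
at $s=0.37$.

In every case the total cost is less than $2.085$. Hence $m=3$, and every
Reuleaux polygon of width $1$ with at most $n$ vertices has $M\le M(R)$. As
$n$ is arbitrary, the same holds for every body of constant width $1$, and
so for every compact set of diameter $1$. The theorem follows by scaling.
\end{proof}

\end{document}
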